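\documentclass[a4paper,UKenglish]{lipics-v2021}
\usepackage{amsmath,amssymb}
\nolinenumbers

\newcommand{\myparagraph}[1]{\medskip\noindent\textbf{\sffamily #1}\quad}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\one}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{mylemma}{Lemma}[section]
\newtheorem{myproposition}[mylemma]{Proposition}
\newtheorem{mytheorem}[mylemma]{Theorem}
\newtheorem{mycorollary}[mylemma]{Corollary}
\theoremstyle{definition}
\newtheorem{mydefinition}[mylemma]{Definition}
\newtheorem{myexample}[mylemma]{Example}
\newtheorem{myremark}[mylemma]{Remark}

\title{Provenance Equivalence of Datalog Programs:\\
Decidable in Arity One, Undecidable in Arity Two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Provenance Equivalence of Datalog Programs}
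{\mbox{}}{}{}{}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Database theory}
\keywords{Datalog, provenance, algebraic series, multiplicity equivalence}

\begin{document}
\maketitle

\begin{abstract}
The provenance of a Datalog program is a formal power series that records how
often, and from which input facts, each answer is derived. It determines the
meaning of the program over every commutative $\omega$-continuous semiring. We
settle the decidability of provenance equivalence for proper programs, where all
coefficients are finite. The problem is undecidable when derived predicates are
binary, even if the input is a single unary relation. The proof makes the
difference of two programs carry out Lanczos orthogonalization, which produces a
successor relation on an unordered input. When derived predicates are at most
unary, the problem is decidable over every schema, by finite invariants and
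Hilbert's basis theorem. As applications, we show that it is undecidable whether
two context-free grammars generate each bag of words equally often, and whether an
algebraic identity in two matrices holds whenever one of them has rank at most one.
\end{abstract}

\section{Introduction}

\myparagraph{Datalog and Provenance}
A Datalog program defines relations as the least fixed point of a finite list of
rules~\cite{AHV95}. If input facts carry weights in a semiring, the same rules
compute quantities such as costs, numbers of derivations and
probabilities~\cite{GKT07,ANPSW22}. Green, Karvounarakis and Tannen~\cite{GKT07}
showed that these interpretations have a common refinement. Each input fact is
given its own indeterminate, and each answer is given the sum, over its proof
trees, of the product of the leaves. This power series is the \emph{provenance} of
the answer.

\myparagraph{Equivalence of Programs}
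Two programs are \emph{provenance equivalent} if they yield the same series on all
databases. This is the condition under which one can replace the other without
knowing the semiring. Without recursion it is decidable, since it amounts to
isomorphism of unions of conjunctive queries~\cite{Green11}.

With recursion, the situation is well understood under set semantics. Equivalence
is undecidable for programs with binary derived predicates~\cite{Shmueli93}, and
decidable for monadic programs~\cite{CGKV88}. Neither proof applies to provenance.
The decidability proof uses finite tree automata, which forget multiplicities. The
undecidability proof encodes context-free grammars as programs. Once derivations
are counted, this encoding leads to \emph{multiplicity equivalence} of context-free
grammars, whose decidability is a long-standing open
question~\cite{KS86,FJKW14,BCNSW23}.

There is a further obstacle. On a fixed database, provenance is an algebraic series
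in commuting variables, and equality of such series is decidable~\cite{KS86}. The
difficulty therefore lies in the identities that hold on all small databases and
fail on a large one.

\myparagraph{Contribution: a Dichotomy by Arity, and Applications to Grammars}
We consider \emph{proper} programs, those without cycles of unit rules. This is the
usual condition that keeps coefficients finite (see Rem.~\ref{rem:proper}). To our
knowledge, decidability of their provenance equivalence was unknown, both in
general and in the monadic case. We prove the following.
\begin{itemize}
\item The problem is undecidable for binary programs over one unary input relation
(\S\ref{sec:undec}). Such an input has no order and no edges. We show that its
weights nevertheless determine an orthonormal basis in which the difference of two
programs defines a successor relation.
\item The problem is decidable for monadic programs over every schema, with no
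connectedness assumption on rule bodies (\S\ref{sec:dec}). The arity in the first
result is thus optimal.
\item Multiplicity equivalence of context-free grammars is undecidable if sentences
are compared as bags of words (\S\ref{sec:bags}). So is the validity of algebraic
identities in a matrix and a rank-one matrix (\S\ref{sec:rank}).
\end{itemize}
We do not settle ordinary multiplicity equivalence of grammars. It corresponds to a
fragment of binary programs that does not contain our hard instances.

\myparagraph{Related Work}
For non-recursive queries with multiplicities, equivalence is studied
in~\cite{CV93,Green11}, and containment of unions of conjunctive queries is
undecidable~\cite{IR95}. The latter result concerns inequalities, and the
corresponding equalities are decidable. For grammars, multiplicity equivalence is
decidable when all letters commute and for letter-bounded
languages~\cite{KS86,BCNSW23}. In general it is interreducible with language
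equivalence of probabilistic pushdown automata~\cite{FJKW14}.

The closest work in method is on transducers. Seidl, Maneth and Kemper~\cite{SMK18}
decide equivalence of tree-to-string transducers by Hilbert's basis theorem. Boiret,
Pi\'orkowski and Schmude~\cite{BPS18} extend this to unordered trees, and prove
undecidability for register automata over polynomials with substitution. Graph
outputs are considered in~\cite{BS20}. These works compare two outputs for each
input tree separately. In our problem the derivation tree is summed out, so that
derivations of unrelated shapes may cancel. Our Lem.~\ref{lem:taylor} is an instance
of the ascending-chain argument of Novikov and Yakovenko~\cite{NY99};
see~\cite{Clemente26} for its uses in automata theory. The undecidability proof uses
two classical tools, the Lanczos basis~\cite{Lanczos50} and Minsky's encoding of two
counters in one number~\cite{Minsky67}.

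\myparagraph{Organization}
We fix notation in \S\ref{sec:pre} and state the main theorem in \S\ref{sec:main}.
Its two halves are proved in \S\ref{sec:undec} and \S\ref{sec:dec}, which can be read
independently. The applications follow in \S\ref{sec:bags}--\ref{sec:rank}. Three
routine proofs are given in the appendix.

\section{Preliminaries}\label{sec:pre}

\subsection{Programs and Their Provenance}

A \emph{schema} is a finite set of \emph{input} predicates, each of arity at least
one. All other predicates are called \emph{derived}; they may be nullary.

\begin{mydefinition}[program]
A \emph{program} is a finite list of rules $H\leftarrow B_1,\dots,B_k$ with $k\ge1$,
together with a derived predicate called the \emph{goal}. Here $H$ is a derived atom
and the $B_i$ are input or derived atoms. All arguments are variables, and each
variable of $H$ occurs in the body.

A program is \emph{monadic} (resp.\ \emph{binary}) if its derived predicates have
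arity at most one (resp.\ two). A \emph{unit rule} is one whose body is a single
derived atom. A program is \emph{proper} if its unit rules, read as edges between
predicates, form no cycle.
\end{mydefinition}

Let $[n]=\{1,\dots,n\}$. A \emph{fact} over $[n]$ is an atom with arguments in $[n]$.
A \emph{proof tree} of an input fact is a leaf labelled by that fact. A proof tree of
a derived fact consists of a rule, an assignment of its variables that turns the head
into this fact, and a proof tree of each resulting body fact.

\begin{mydefinition}[provenance~\cite{GKT07}]
Take an indeterminate $x_\alpha$ for each input fact $\alpha$ over $[n]$. The
\emph{provenance} of a derived fact $P(\bar a)$ is
\[
  \sem{P}_n(\bar a)\;=\;\sum_{\text{proof trees of }P(\bar a)}\;\;
  \prod_{\text{leaves }\alpha}x_\alpha .
\]
\end{mydefinition}

A database that lacks some facts is obtained by setting their indeterminates to zero.
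In a proper program, a proof tree with $N$ leaves has $O(N)$ nodes. For fixed $n$
there are therefore at most $2^{O(N)}$ such trees. So $\sem P_n(\bar a)$ has
computable coefficients in $\NN$, and its constant term is zero. Splitting a tree at
its root shows that these series satisfy the equations given by the rules, with
conjunction read as product and with sums over rules and assignments.

\subsection{Unique Fixed Points in Power Series}

Let $R$ be a ring of formal power series over a commutative ring. We allow infinitely
many commuting indeterminates, provided that they have positive degrees and only
finitely many have any given degree. We write $R_{\ge N}$ for the series with no term
of degree below $N$. A map $F\colon R_{\ge1}^m\to R_{\ge1}^m$ is \emph{contractive} if
$y-y'\in R_{\ge N}^m$ implies $F(y)-F(y')\in R_{\ge N+1}^m$. This holds for a
polynomial map if each monomial that contains an unknown has a further factor that is
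an unknown or lies in $R_{\ge1}$. Banach's fixed point theorem gives the following.

\begin{mylemma}\label{lem:unique}
A contractive map $F$ has exactly one fixed point in $R_{\ge1}^m$, namely the
coefficientwise limit of $F^k(0)$. \qed
\end{mylemma}

We call this fixed point \emph{the solution} of $y=F(y)$. By uniqueness, solutions
commute with substituting series without constant term for the indeterminates.
Uniqueness also lets us identify a solution by exhibiting any fixed point, even when
$F$ involves subtraction.

\section{Provenance Equivalence}\label{sec:main}

\begin{mydefinition}[provenance equivalence]
Two programs over the same schema, with goals $P$ and $Q$ of the same arity, are
\emph{provenance equivalent} if $\sem P_n=\sem Q_n$ for all $n\ge1$.
\end{mydefinition}

\begin{myexample}
Transitive closure is defined by $P(v,w)\leftarrow E(v,w)$ and one of the rules
\[
 P(v,w)\leftarrow E(v,z),P(z,w),\quad
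 P(v,w)\leftarrow P(v,z),E(z,w),\quad
 P(v,w)\leftarrow P(v,z),P(z,w).
\]
The first two programs count each walk once and are provenance equivalent. The third
counts each walk a Catalan number of times.
\end{myexample}

The notion can be stated without power series. The proof is in
Appendix~\ref{ap:semiring}.

\begin{myproposition}\label{prop:semiring}
For two proper programs the following are equivalent.
\begin{enumerate}
\item They are provenance equivalent.
\item They agree on all finite databases weighted in any commutative
$\omega$-continuous semiring.
\item They agree on all finite databases weighted in $([0,\infty],+,\cdot)$.
\end{enumerate}
\end{myproposition}

\begin{mytheorem}[main result]\label{thm:main}
\mbox{}
\begin{enumerate}
\item\label{it:undec} Provenance equivalence of proper binary programs is
$\Pi^0_1$-complete, hence undecidable. This holds even for nullary goals and a schema
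consisting of one unary predicate.
\item\label{it:dec} Provenance equivalence of proper monadic programs is decidable.
\end{enumerate}
\end{mytheorem}

\begin{myremark}\label{rem:proper}
Properness excludes a degenerate source of undecidability. Adding the rule
$P(\bar v)\leftarrow P(\bar v)$ for the goal turns each nonzero coefficient into
$\infty$, after which one can encode language equivalence of grammars as
in~\cite{Shmueli93}. By contrast, the instances in
Thm.~\ref{thm:main}.\ref{it:undec} are easy under set semantics, because all nonempty
databases over one unary predicate are homomorphically equivalent.
\end{myremark}

\section{Undecidability from Orthogonalization}\label{sec:undec}

In this section the schema consists of one unary predicate $U$. We write $x_i$ for
$x_{U(i)}$ and $x$ for the column vector $(x_1,\dots,x_n)^\top$. The provenance of a
binary predicate is an $n\times n$ matrix over $\QQ[[x_1,\dots,x_n]]$. All our
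constructions start from the two matrices
\begin{equation}\label{eq:uJ}
  u=\mathrm{diag}(x_1,\dots,x_n),\qquad J=x\,x^\top .
\end{equation}

\subsection{Signed Systems}

Comparing two programs gives us subtraction, as follows.

\begin{mydefinition}[signed system]\label{def:signed}
A \emph{signed system} has finitely many unknowns and one equation $Y=p_Y$ for each
unknown $Y$. Here $p_Y$ is a finite sum, with signs $\pm$, of distinct words over $u$,
$J$ and the unknowns. Each word must contain a symbol other than $u$, and no word may
consist of a single unknown.
\end{mydefinition}

Under~\eqref{eq:uJ} a signed system is contractive. It thus has a solution in
$n\times n$ matrices for every $n$.

\begin{mylemma}\label{lem:signs}
From a signed system one can compute the rules of a proper binary program over $\{U\}$,
with predicates $Y^+$ and $Y^-$ for each unknown $Y$, such that for every $n$ the
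matrices $\sem{Y^+}_n-\sem{Y^-}_n$ form the solution.
\end{mylemma}
\begin{proof}
Include the rule $J(v,w)\leftarrow U(v),U(w)$. Let
$u^{i_0}V_1u^{i_1}\cdots V_ru^{i_r}$ be a word of $p_Y$ with sign $\sigma$, where each
$V_j$ is $J$ or an unknown. For each way of attaching signs to the occurrences of
unknowns, giving predicates $V'_1,\dots,V'_r$, add the rule
\[
 Y^{\varepsilon}(v_0,v_r)\leftarrow
 U(v_0)^{i_0},\,V'_1(v_0,v_1),\,U(v_1)^{i_1},\dots,V'_r(v_{r-1},v_r),\,U(v_r)^{i_r}.
\]
Exponents on $U$ denote repetition, and $\varepsilon$ is the product of $\sigma$ and the
attached signs. Every unit rule has $J$ as its body predicate, so the program is proper.
By distributivity the differences satisfy the signed system, and
Lem.~\ref{lem:unique} applies.
\end{proof}

\subsection{Defining a Successor Relation}

Let $\lambda\in\RR^n$ have distinct positive entries. We substitute $x=t\lambda$ and work
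with matrices over $\RR[[t]]$. A series in $x$ is zero if and only if all these
substitutions send it to zero, since the admissible $\lambda$ form a nonempty open set.

Put $\Lambda=\mathrm{diag}(\lambda)$. The vectors
$\lambda,\Lambda\lambda,\dots,\Lambda^{n-1}\lambda$ are linearly independent by
Vandermonde's determinant. Applying Gram--Schmidt to them gives an orthonormal basis
$q_0,\dots,q_{n-1}$, the \emph{Lanczos basis}.

\begin{mylemma}[\cite{Lanczos50}]\label{lem:lanczos}
We have $q_j^\top\Lambda q_k=0$ if $|j-k|>1$. Moreover
$b_k:=q_{k+1}^\top\Lambda q_k>0$ for $0\le k<n-1$.
\end{mylemma}
\begin{proof}
We have $q_k=\pi_k(\Lambda)\lambda$, where $\pi_k$ is a polynomial of degree $k$ with
positive leading coefficient. For $k<n-1$, the vector $\Lambda q_k$ is therefore a
combination of $q_0,\dots,q_{k+1}$ in which $q_{k+1}$ has a positive coefficient. The
remaining entries vanish because $\Lambda$ is symmetric.
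\end{proof}

For the rest of this section matrices are written in the Lanczos basis. Indices range
over $0,\dots,n-1$. We write $E_{j,k}$ for the matrix units and put $E_k=E_{k,k}$. Then
$u$ is symmetric and tridiagonal, with entry $tb_k$ at $(k+1,k)$, and
$J=t^2\|\lambda\|^2E_0$.

The matrix $u$ moves an index by $-1$, $0$ or $+1$, and we want to isolate the last of
these moves. The usual Lanczos step does so by subtracting two projections and
normalizing. We have to avoid its divisions. Also, one unknown will hold many projections
at once, so different occurrences of it must be made to select the same index. We deal
with the first point by making all terms homogeneous, and with the second by sorting the
indices modulo $3$.

\begin{mydefinition}[the orthogonalizing system]\label{def:orth}
Put
\[
 \Psi=uJJ-JuJ,\qquad
 \Phi(A,B)=uAAuBB-AuAuBB-BuAAuB,
\]
and let $(-)^{\rev}$ reverse each word. The unknowns $A_0,A_1,A_2$, whose subscripts are
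read modulo $3$, have the equations
\begin{align*}
 A_0&=J+\Phi(A_2,A_1)\,\Phi(A_2,A_1)^{\rev},\\
 A_1&=\Psi\Psi^{\rev}+\Phi(A_0,A_2)\,\Phi(A_0,A_2)^{\rev},\\
 A_2&=\Phi(A_1,A_0)\,\Phi(A_1,A_0)^{\rev}.
\end{align*}
\end{mydefinition}

Call a series in $\RR[[t]]$ \emph{positive} if it is nonzero and has no negative
coefficient. A matrix \emph{represents} a relation $\rho\subseteq\NN^2$ if its entry at
$(j,k)$ is positive when $(j,k)\in\rho$, and zero otherwise. The reduction rests on the
next proposition.

\begin{myproposition}\label{prop:orth}
In the solution of Def.~\ref{def:orth}, the matrix $A_r$ represents
$\{(k,k)\mid k\equiv r \pmod 3\}$.
\end{myproposition}
\begin{proof}
Define positive monomials $\alpha_0,\dots,\alpha_{n-1}$ in $t$ by
\[
 \alpha_0=t^2\|\lambda\|^2,\qquad
 \alpha_1=(\alpha_0^2\,tb_0)^2,\qquad
 \alpha_{k+1}=(\alpha_k^2\alpha_{k-1}^2\,t^2b_kb_{k-1})^2\quad(1\le k<n-1).
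\]
By Lem.~\ref{lem:unique}, it is enough to check that the matrices
$A_r=\sum_{k\equiv r}\alpha_kE_k$ satisfy the equations. These matrices, $u$ and $J$ are
symmetric, so reversal is transposition.

First, $J=\alpha_0E_0$ and $\Psi=\alpha_0^2(I-E_0)uE_0$. If $n=1$ then $\Psi=0$. Otherwise
$\Psi=\alpha_0^2\,tb_0E_{1,0}$, and so $\Psi\Psi^\top=\alpha_1E_1$.

Next let $A=A_r$, $B=A_{r-1}$ and $k\equiv r$. The products $E_juE_k$ and $E_kuE_j$ vanish
unless $|j-k|\le1$. Among these $j$, the only one congruent to $r$ is $k$, and the only one
congruent to $r-1$ is $k-1$. Hence, summing over $k\equiv r$ with $1\le k<n$,
\begin{align*}
 uAAuBB&=\textstyle\sum_k\alpha_k^2\alpha_{k-1}^2\;uE_kuE_{k-1},\\
 AuAuBB&=\textstyle\sum_k\alpha_k^2\alpha_{k-1}^2\;E_k\,uE_kuE_{k-1},\\
 BuAAuB&=\textstyle\sum_k\alpha_k^2\alpha_{k-1}^2\;E_{k-1}\,uE_kuE_{k-1}.
\end{align*}
We have $E_kuE_{k-1}=tb_{k-1}E_{k,k-1}$. By tridiagonality, $(I-E_k-E_{k-1})uE_k$ equals
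$tb_kE_{k+1,k}$ if $k<n-1$, and is zero if $k=n-1$. Therefore
\[
 \Phi(A,B)=\sum_{\substack{k\equiv r\\ 1\le k<n-1}}
   \alpha_k^2\alpha_{k-1}^2\,t^2b_kb_{k-1}\,E_{k+1,k-1},
 \qquad
 \Phi(A,B)\Phi(A,B)^\top=\sum_{\substack{k\equiv r\\ 1\le k<n-1}}\alpha_{k+1}E_{k+1}.
\]
The last sum consists of the terms of $A_{r+1}$ with index at least $2$. The terms with
index $0$ and $1$ are $J$ and $\Psi\Psi^\top$.
\end{proof}

Together with Lem.~\ref{lem:lanczos}, this gives a zero test, a successor and a
predecessor.

\begin{mycorollary}\label{cor:succ}
Put $S=\sum_{r=0}^2A_ruA_{r+1}$ and $T=\sum_{r=0}^2A_{r+1}uA_r$. Then $J$, $S$ and $T$
represent $\{(0,0)\}$, $\{(k,k+1)\mid k\in\NN\}$ and $\{(k+1,k)\mid k\in\NN\}$,
respectively. \qed
\end{mycorollary}

\subsection{Simulating a Counter Machine}

A \emph{two-counter machine} has finitely many states, among them an initial state $s_0$
and a halting state $s_h$. Every state $s\ne s_h$ carries an instruction of one of two
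kinds:
\begin{itemize}
\item increment a given counter and go to $s'$;
\item if a given counter is zero go to $s'$, otherwise decrement it and go to $s''$.
\end{itemize}
The machine \emph{halts} if, started in $s_0$ with both counters zero, it reaches $s_h$ with
both counters zero. Halting is $\Sigma^0_1$-complete~\cite{Minsky67}. We encode counter
values $(i,j)$ by the number $2^i3^j$, and name each counter by its prime $p\in\{2,3\}$.

We extend Def.~\ref{def:orth} by the equations below, in which $S$ and $T$ abbreviate the
sums in Cor.~\ref{cor:succ}. After multiplying out, the result is a signed system.
\begin{equation}\label{eq:machine}
\begin{aligned}
 M_p&=J+T\,M_p\,S^p,\\
 M'_p&=J+T^p\,M'_p\,S,\\
 N_p&=\textstyle\sum_{0<i<p}T^iJS^i+T^p\,N_p\,S^p,\\
 H_s&=M_pH_{s'} &&\text{if $s$ increments counter $p$,}\\
 H_s&=N_pH_{s'}+M'_pH_{s''} &&\text{if $s$ tests counter $p$,}\\
 H_{s_h}&=TJ,\\
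 Z&=JSH_{s_0}.
\end{aligned}
\end{equation}

\begin{myproposition}\label{prop:machine}
If the machine halts and all codes along its run are below $n$, then $Z$ represents
$\{(0,0)\}$. Otherwise $Z=0$.
\end{myproposition}
\begin{proof}
Give $A_0,A_1,A_2$ their values from Prop.~\ref{prop:orth}. By Lem.~\ref{lem:unique}, the
other unknowns are the limit of iterating~\eqref{eq:machine} from zero. These equations have
no minus signs, and the entries of $J,S,T$ are positive or zero. So the iterates increase
coefficientwise, and nothing cancels. On the represented relations, sum is union and product
is composition from left to right. It follows that the solution represents the least solution
of~\eqref{eq:machine} in relations on $\{0,\dots,n-1\}$.

By induction on $k$, the matrices $M_p$, $M'_p$ and $N_p$ represent
\[
 \{(k,pk)\mid k\in\NN\},\qquad \{(pk,k)\mid k\in\NN\},\qquad \{(k,k)\mid p\nmid k\}.
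\]
On codes these are increment, decrement and the zero test of counter $p$. The matrix $H_{s_h}$
represents $\{(1,0)\}$. Hence each $H_s$ is zero outside column $0$. For a code $k$, its entry
at $(k,0)$ is positive exactly if the machine gets from $(s,k)$ to $(s_h,1)$ through codes below
$n$. Finally, $JS$ represents $\{(0,1)\}$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:main}.\ref{it:undec}]
Coefficients of provenance are computable, so the problem is in $\Pi^0_1$. Given a machine,
apply Lem.~\ref{lem:signs} to the system above and add the rules
$G^{\pm}\leftarrow Z^{\pm}(v,w)$. Take $G^+$ and $G^-$ as the goals of the two programs. Then
$\sem{G^+}_n-\sem{G^-}_n$ is the sum of the entries of $Z$ in the standard basis.

If the machine does not halt, then $Z=0$ for all $n$ and $\lambda$, and the programs are
provenance equivalent. If it halts, then for large $n$ the matrix $Z$ is a positive series times
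$q_0q_0^\top=\lambda\lambda^\top/\|\lambda\|^2$. Its entries have a nonzero sum, so the programs
are not equivalent.
\end{proof}

\section{Decidability for Monadic Programs from Finite Invariants}\label{sec:dec}

We may assume that the goals are nullary. Indeed, a unary goal $P$ can be replaced by
$G\leftarrow P(v),R(v)$ with a fresh input predicate $R$. After taking a disjoint union, our
task is to compare two nullary predicates $Z_1,Z_2$ of one proper monadic program. Let
$Z_1,\dots,Z_s$ be all its nullary predicates.

We will view provenance as a series in infinitely many commuting indeterminates, one for each
connected query. We then compute finitely many of them that suffice for the comparison.

\subsection{Expansions}

A \emph{pattern} is a finite multiset of input atoms, taken up to renaming of variables. Its
\emph{size} is its number of atoms. It is \emph{connected} if it is nonempty and cannot be split
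into two nonempty parts with no common variable. Under disjoint union, patterns form the free
commutative monoid on the set $\mathcal C$ of connected patterns. We regard them as the
monomials of $\QQ[[\mathcal C]]$, with size as degree.

An \emph{unfolding} of a predicate is a finite tree of rules, obtained by expanding derived atoms,
with fresh variables, until none is left. Its input atoms form a pattern, its \emph{expansion}.
Let $\hat z_j\in\QQ[[\mathcal C]]$ be the sum of the expansions of all unfoldings of $Z_j$. The
next lemma is the standard linear independence of homomorphism counts
(cf.~\cite{Lovasz67,Green11}); see Appendix~\ref{ap:patterns}.

\begin{mylemma}\label{lem:patterns}
We have $\sem{Z_1}_n=\sem{Z_2}_n$ for all $n$ if and only if $\hat z_1=\hat z_2$.
\end{mylemma}

\begin{mydefinition}[normal program]
A monadic program is \emph{normal} if it has no unit rules and each rule has the form
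$H\leftarrow\beta,\zeta$, where $\zeta$ lists the nullary atoms, $\beta$ is empty or connected,
and $\beta$ is not a single derived atom.
\end{mydefinition}

\begin{mylemma}\label{lem:normal}
A proper monadic program can effectively be made normal, without changing $\hat z_j$ for its
original nullary predicates.
\end{mylemma}

The proof is in Appendix~\ref{ap:normal}. From now on the program is normal. We put
$K=\QQ[z_1,\dots,z_s]$, with one variable for each nullary predicate. All spans below are
$K$-spans. Submodules of $K^m$ satisfy the ascending chain condition, and membership in a
finitely generated one is decidable by Gr\"obner bases~\cite[Ch.~15]{Eisenbud95}. The same holds
over any finitely presented commutative $\QQ$-algebra.

A \emph{partial unfolding} is defined like an unfolding, except that nullary atoms in bodies are
left unexpanded. Its \emph{weight} is the product of the corresponding variables $z_j$. Its
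expansion is connected, unless it consists of one rule with empty $\beta$. For $C\in\mathcal C$,
let $e(C)\in K^s$ have as its $j$-th entry the total weight of the partial unfoldings of $Z_j$
with expansion $C$. Each node of such a tree contributes an input atom or has at least two
children. So there are finitely many of them, and $e(C)$ is computable.

An unfolding is a partial unfolding together with unfoldings of its nullary atoms. Hence
$\hat z=(\hat z_1,\dots,\hat z_s)$ satisfies
\begin{equation}\label{eq:closed}
 \hat z\;=\;g(\hat z)+\sum_{C\in\mathcal C}e(C)(\hat z)\cdot C .
\end{equation}
Here $g\in K^s$ collects the rules with empty $\beta$, and all its monomials have degree at least
two. Most of the work lies in making this sum finite.

\begin{myproposition}\label{prop:basis}
One can compute a finite set $\mathcal F\subseteq\mathcal C$ such that every $e(C)$ lies in the
span of $e(\mathcal F)$.
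\end{myproposition}

Such a set exists by Hilbert's basis theorem. To compute it, we need a way to recognize that a
given finite set is large enough. We develop this first for rooted patterns.

\subsection{Invariants for Rooted Patterns}

\begin{mylemma}[cf.~\cite{NY99}]\label{lem:taylor}
Let $L$ be $K$ or $\QQ$. Let $d_1,\dots,d_k\in L^m$, and let $h\in L[Y_1,\dots,Y_m]^m$ have only
monomials of degree at least two in $Y$. Let $y\in L[[t_1,\dots,t_k]]^m$ be the solution of
$y=\sum_id_it_i+h(y)$. One can compute $N$ such that all coefficient vectors of $y$ are
$L$-linear combinations of those of degree at most $N$.
\end{mylemma}
\begin{proof}
Let $h'$ be the Jacobian matrix of $h$ with respect to $Y$, and put $\Delta=\det(I-h')$. Then
$\Delta=1$ at $Y=0$. On the ring $A=L[Y,\Delta^{-1}]$ define $L$-linear derivations by
$\partial_iY=(I-h')^{-1}d_i$. Differentiating the equation for $y$ shows that the homomorphism
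$A\to L[[t]]$, $Y\mapsto y$, carries $\partial_i$ to $\partial/\partial t_i$.

Let $V_N\subseteq A^m$ be the $A$-module generated by the vectors
$\partial_{i_1}\cdots\partial_{i_j}Y$ with $j\le N$. By the ascending chain condition, a search
finds $N$ with $V_N=V_{N+1}$. By the Leibniz rule $V_N$ is then closed under all $\partial_i$, so
it contains all iterated derivatives of $Y$. Setting $Y=0$ turns these derivatives into nonzero
rational multiples of the coefficient vectors of $y$, and $A$-linear combinations into $L$-linear
ones.
\end{proof}

A \emph{rooted pattern} is a connected pattern with a distinguished variable, or the trivial
pattern $\one$ that has a root and no atoms. We multiply rooted patterns by identifying their
roots. This is again a free commutative monoid, and we call its generators \emph{primes}. The
prime factors of a rooted pattern are the classes of atoms that are linked through variables other
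than the root.

A \emph{block} is a connected pattern that cannot be split into two nonempty parts with exactly
one common variable. Let $B$ be a rooted block whose other variables are $v_1,\dots,v_r$. We write
$B[C_1,\dots,C_r]$ for the result of attaching a rooted pattern $C_i$ at each $v_i$. The primes are
exactly the patterns of this form. A prime determines $B$, and it determines $(C_1,\dots,C_r)$ up to
the group $\mathrm{Aut}(B)$ of permutations of $v_1,\dots,v_r$ that preserve $B$. This is the usual
block decomposition, applied to the graph in which each atom forms a clique with its variables.

We apply the same decomposition to the part $\beta$ of each rule with a unary head, and give fresh
names to the pieces that are not single derived atoms. This preserves weights and expansions.
Afterwards each such rule is one of the following.
\begin{itemize}
\item A \emph{product rule} $P(v)\leftarrow Q_1(v),\dots,Q_r(v),\zeta$ with $r\ge2$.
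\item A \emph{block rule}, whose body consists of $\zeta$, a block $B$ rooted at the head variable,
and at most one unary derived atom on each other variable of $B$.
\end{itemize}
We write isomorphic rooted blocks with the same variable names.

Let $P_1,\dots,P_m$ be the unary derived predicates. For a rooted pattern $C$, let $c(C)\in K^m$ list
the total weights of their partial unfoldings with expansion $C$, rooted at the head variable. These
vectors are computable. Put $y=\sum_Cc(C)\,C$, a vector of power series over $K$ in the primes. A
block rule always produces a prime, and a product rule never does. Therefore
\begin{equation}\label{eq:rooted}
 y\;=\;\sum_{D\text{ prime}}c(D)\,D+h(y),
\end{equation}
where $h$ collects the product rules and has only monomials of degree at least two in $y$.

We extend $c(C)$ to a vector $\bar c(C)\in K^{1+m}$ by a $0$-th entry, which is $1$ if $C=\one$ and
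$0$ otherwise.

\begin{mylemma}\label{lem:multilinear}
For each rooted block $B$ there is a $K$-multilinear map $\mu_B$ such that $c(B[C_1,\dots,C_r])$ is a
positive rational multiple of $\mu_B(\bar c(C_1),\dots,\bar c(C_r))$, for all $C_1,\dots,C_r$. If $B$
occurs in no block rule, then $\mu_B=0$.
\end{mylemma}
\begin{proof}
Take a block rule with block $B$. Suppose it places $P_{i_j}$ on $v_j$, where $i_j=0$ means that it
places nothing. Its contribution to the entry of its head is the weight of $\zeta$ times the sum of
$\prod_j\bar c(C'_j)_{i_j}$ over all tuples $(C'_1,\dots,C'_r)$ in the $\mathrm{Aut}(B)$-orbit of
$(C_1,\dots,C_r)$. This sum equals
\[
 \frac1{\kappa}\sum_{\pi\in\mathrm{Aut}(B)}\;\prod_{j=1}^r\bar c(C_{\pi(j)})_{i_j},
\]
where $\kappa$ is the order of the stabilizer of the tuple. The sum over $\pi$ is multilinear, and
$\kappa$ does not depend on the rule. Adding up over the rules gives $\mu_B$.
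\end{proof}

For a set $\mathcal D$ of primes, $\mathcal D^*$ denotes the set of their products, including $\one$.

\begin{mydefinition}[invariant]
A finite set $\mathcal D$ of primes is an \emph{invariant} if $c(B[C_1,\dots,C_r])$ lies in the span of
$c(\mathcal D)$, for every rooted block $B$ and all $C_1,\dots,C_r\in\mathcal D^*$.
\end{mydefinition}

An invariant is only required to be closed under one step. As patterns are finite, this is enough to
control all of them.

\begin{mylemma}[soundness of invariants]\label{lem:sound}
If $\mathcal D$ is an invariant, then $c(C)$ lies in the span of $c(\mathcal D^*)$ for every rooted
pattern $C$.
\end{mylemma}
\begin{proof}
We prove two statements by induction on $N$.
\begin{description}
\item[$(\mathrm a_N)$] For each prime $D$ of size at most $N$, the vector $c(D)$ lies in the span of
$c(\mathcal D)$.
\item[$(\mathrm b_N)$] For each rooted pattern $C$ of size at most $N$, the vector $\bar c(C)$ lies in
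the span of $\bar c(\mathcal D^*)$.
\end{description}
Statement $(\mathrm a_0)$ is vacuous.

Assume $(\mathrm a_N)$. Let $y_{\mathcal D}(t)$ be the solution of
$y=\sum_{D\in\mathcal D}c(D)t_D+h(y)$. By~\eqref{eq:rooted}, its coefficient vectors are those in
$c(\mathcal D^*)$. Let $y_N$ be obtained from $y$ by setting all primes of size above $N$ to zero. By
$(\mathrm a_N)$, the sum of $c(D)D$ over the remaining primes can be written as
$\sum_{D\in\mathcal D}c(D)\tau_D$, where the $\tau_D$ are $K$-linear forms in those primes. So $y_N$ and
$y_{\mathcal D}(\tau)$ solve the same contractive equation, and they are equal. Thus every coefficient
vector of $y_N$ lies in the span of $c(\mathcal D^*)$. Since $c(\one)=0$ and $\one\in\mathcal D^*$, this
gives $(\mathrm b_N)$.

Assume $(\mathrm b_N)$. A prime of size at most $N+1$ has the form $B[C_1,\dots,C_r]$ with each $C_i$ of
size at most $N$. By Lem.~\ref{lem:multilinear}, its vector is a combination of vectors
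$c(B[C'_1,\dots,C'_r])$ with $C'_i\in\mathcal D^*$. These lie in the span of $c(\mathcal D)$ by invariance.
This gives $(\mathrm a_{N+1})$.
\end{proof}

\begin{mylemma}\label{lem:rootedbasis}
One can compute a finite set $\mathcal S$ of rooted patterns such that every $c(C)$ lies in the span of
$c(\mathcal S)$.
\end{mylemma}
\begin{proof}
Start with $\mathcal D=\emptyset$. By Lem.~\ref{lem:taylor} applied to $y_{\mathcal D}$, compute a finite
set $\mathcal S\subseteq\mathcal D^*$, containing $\one$, such that $\bar c(\mathcal S)$ and
$\bar c(\mathcal D^*)$ have the same span. For each block $B$ of the program and all
$C_1,\dots,C_r\in\mathcal S$, test whether $c(B[C_1,\dots,C_r])$ lies in the span of $c(\mathcal D)$. If a
test fails, add that prime to $\mathcal D$ and repeat.

Each repetition strictly enlarges a submodule of $K^m$, so the procedure stops. At that point $\mathcal D$
is an invariant by Lem.~\ref{lem:multilinear}, and $\mathcal S$ is as required by Lem.~\ref{lem:sound}.
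\end{proof}

\subsection{Forgetting the Root}

Different rooted patterns may have the same underlying pattern. We account for this by letting the program
choose the root, as in the outside computation for probabilistic grammars~\cite{Baker79}.

\begin{proof}[Proof of Prop.~\ref{prop:basis}]
For each $j\le s$, add a unary predicate $Z_j^\bullet$, and a unary predicate $P^j$ for each old unary derived
predicate $P$. Consider an old rule $H\leftarrow\beta,\zeta$ with $\beta$ nonempty, whose head is $Z_j$ or a
unary atom $Q(v_0)$. Let $\omega$ be empty in the first case and $Q^j(v_0)$ in the second. Add the rules
\begin{align*}
 P^j(v)&\leftarrow\beta\setminus P(v),\ \omega,\ \zeta
   &&\text{for each occurrence of a derived atom $P(v)$ in $\beta$,}\\
 Z_j^\bullet(v)&\leftarrow\beta,\ \omega,\ \zeta
   &&\text{for each variable $v$ of $\beta$ that does not occur in $H$.}
\end{align*}
By normality, $\beta\setminus P(v)$ is connected and still contains $v$. The non-nullary part of a new body can
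be a single derived atom only if $H=Z_j$. That atom is then an old one, and we expand it once in all possible
ways. The resulting program is normal and has the same nullary predicates.

Partial unfoldings of $P^j$ correspond bijectively to partial unfoldings of $Z_j$ in which one occurrence of $P$
is left open. The correspondence reverses the path from the top rule to that occurrence. Moreover, each variable
of an expansion of $Z_j$ is introduced at exactly one node, as a variable that is not in the head. So partial
unfoldings of $Z_j^\bullet$ correspond bijectively to partial unfoldings of $Z_j$ together with a variable of the
expansion, which becomes the root. Weights and input atoms are preserved.

Consequently, the entries of $c(C,v)$ at $Z_1^\bullet,\dots,Z_s^\bullet$ form the vector $\nu\cdot e(C)$, where
$\nu\ge1$ is the number of variables $v'$ with $(C,v')\cong(C,v)$. Apply Lem.~\ref{lem:rootedbasis} to the extended
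program, and let $\mathcal F$ consist of the patterns underlying $\mathcal S\setminus\{\one\}$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:main}.\ref{it:dec}]
Compute $\mathcal F$ by Prop.~\ref{prop:basis}. Take an indeterminate $t_F$ for each $F\in\mathcal F$, and let $f(t)$
be the solution of the finite system
\begin{equation}\label{eq:finite}
 f\;=\;g(f)+\sum_{F\in\mathcal F}e(F)(f)\cdot t_F .
\end{equation}
We claim that $\hat z_1=\hat z_2$ if and only if $f_1=f_2$. Setting the patterns outside $\mathcal F$ to zero turns
\eqref{eq:closed} into~\eqref{eq:finite}, and hence $\hat z$ into $f$. This proves one direction.

For the other, write $e(C)=\sum_{F\in\mathcal F}a_{F,C}\,e(F)$ with $a_{F,C}\in K$, and put
$\tau_F=\sum_{C\in\mathcal C}a_{F,C}(\hat z)\,C$. These series have no constant term, and \eqref{eq:closed} becomes
$\hat z=g(\hat z)+\sum_Fe(F)(\hat z)\,\tau_F$. For fixed $\tau$ this is a contractive equation, which $f(\tau)$ also
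satisfies. So $\hat z=f(\tau)$, and $f_1=f_2$ implies $\hat z_1=\hat z_2$.

It remains to decide $f_1=f_2$. With extra unknowns $w_F$, system~\eqref{eq:finite} can be written as
\[
 w_F=t_F,\qquad
 f=\sum_Fe(F)(0)\,t_F+g(f)+\sum_F\bigl(e(F)(f)-e(F)(0)\bigr)\,w_F .
\]
This has the form required by Lem.~\ref{lem:taylor}, with $L=\QQ$. So it suffices to compare the coefficients of $f_1$
and $f_2$ up to a computable degree. By Lem.~\ref{lem:patterns}, this decides provenance equivalence.
\end{proof}

\section{Application 1: Bags of Words of Context-Free Grammars}\label{sec:bags}

We read a string over $\{a,\#\}$ as a sentence whose words are separated by $\#$.

\begin{mydefinition}[bag-of-words equivalence]
The \emph{bag} of a string is the multiset of its maximal nonempty $\#$-free factors. Two context-free grammars are
\emph{bag-of-words equivalent} if, for each bag, they have equally many parse trees whose yield has that bag.
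\end{mydefinition}

This notion forgets the order of words and retains their boundaries. If the order of all symbols is forgotten,
multiplicity equivalence is decidable~\cite{KS86,BCNSW23}.

\begin{mytheorem}\label{thm:bags}
Bag-of-words equivalence is undecidable, even for grammars over $\{a,\#\}$ in which all right-hand sides have length at
least two.
\end{mytheorem}
\begin{proof}
Take the signed system of \S\ref{sec:undec} and split each unknown $Y$ into nonterminals $Y^+,Y^-$ as in
Lem.~\ref{lem:signs}. Replace $u$ by $a$ and $J$ by $a\#a$. This gives two grammars, with start symbols $Z^+$ and $Z^-$.

By the equations for $Z$ and the $H_s$, each yield is the image of a word $Ju^{i_1}J\cdots u^{i_k}J$. Its bag is
$\{a,a,a^{i_1+2},\dots,a^{i_k+2}\}$. Under~\eqref{eq:uJ} we have $Ju^iJ=p_{i+2}J$, where $p_i=x_1^i+\dots+x_n^i$. So the
word evaluates to $p_{i_1+2}\cdots p_{i_k+2}\,J$. Distinct products of power sums of total degree $d$ are linearly
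independent when $n\ge d$~\cite[Ch.~I, \S2]{Macdonald95}. Hence the grammars are bag-of-words equivalent if and only if
$Z=0$ for all $n$. By Prop.~\ref{prop:machine}, this holds exactly if the machine does not halt.
\end{proof}

In a \emph{probabilistic} grammar, the productions of each nonterminal have rational probabilities with sum at most one.
With the remaining probability the derivation aborts.

\begin{mycorollary}
It is undecidable whether two probabilistic context-free grammars give each bag the same probability.
\end{mycorollary}
\begin{proof}
In the grammars above, give a production with $\ell$ symbols on the right the probability $\epsilon^{\ell-1}$, where
$1/\epsilon$ is the number of productions. A parse tree with yield $w$ then has probability $\epsilon^{|w|-1}$. For these
grammars, $|w|$ is determined by the bag of $w$.
\end{proof}

\section{Application 2: Algebraic Identities of Rank-One Matrices}\label{sec:rank}

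A series in noncommuting letters is \emph{algebraic} if it is a component of the solution of a polynomial system with no
constant terms and no monomial consisting of a single unknown~\cite{KS86}. It \emph{vanishes} on a tuple of square matrices
if all its homogeneous components do. Vanishing on all tuples means that the series is zero, and deciding this is the open
problem on grammars. One rank constraint makes the question undecidable.

\begin{mytheorem}
Given an algebraic series in two letters, defined by a system over $\mathbb Z$, it is undecidable whether it vanishes on all
pairs $(X,Y)$ of real square matrices of equal size with $\operatorname{rank}Y\le1$.
\end{mytheorem}
\begin{proof}
Solve the signed system of \S\ref{sec:undec} with $u,J$ as free letters, and let $\varphi$ be the component $Z$. If
$\operatorname{rank}Y\le1$ then $YX^iY=\operatorname{tr}(X^iY)\,Y$. So the value of $Ju^{i_1}J\cdots u^{i_k}J$ at
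$(u,J)=(X,Y)$ depends only on the multiset $\{i_1,\dots,i_k\}$. If the machine does not halt, the proof of
Thm.~\ref{thm:bags} shows that the coefficients of $\varphi$ belonging to each multiset sum to zero. Hence $\varphi$ vanishes
on all such pairs.

Conversely, suppose that it does. Scaling $X$ and $Y$ separately shows that each bihomogeneous component vanishes. Taking
$X=\Lambda$ and $Y=\lambda\lambda^\top$ gives $Z=0$ in Prop.~\ref{prop:machine} for all $n$, so the machine does not halt.
\end{proof}

\section{Conclusions and Future Work}

For proper programs, provenance equivalence is decidable in arity one and undecidable from arity two onwards. By
Prop.~\ref{prop:semiring}, the same holds for equivalence over nonnegative real weights. The boundary agrees with that for set
semantics, although our hard instances are trivial there.

The only disconnected rule in our reduction is $J(v,w)\leftarrow U(v),U(w)$. We leave open the case of binary programs with
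connected bodies, which includes multiplicity equivalence of context-free grammars, and the case of linear recursion. Our
procedure for monadic programs relies on ascending chains of modules, and we have not determined its complexity.

\appendix
\section{Omitted Proofs}

\subsection{Proof of Prop.~\ref{prop:semiring}}\label{ap:semiring}
\begin{proof}
Over a commutative $\omega$-continuous semiring, the least fixed point semantics of a fact is the sum, over its proof trees, of
the product of the leaf weights~\cite{GKT07}. It is thus obtained by evaluating the provenance, so 1 implies 2. Statement 3 is a
special case of 2.

Assume 3 and fix $n$. There are $2^{O(N)}$ proof trees with $N$ leaves, so both provenance series converge in a neighbourhood of
the origin. They agree on its points with positive coordinates. These form a nonempty open set, so the series have the same
coefficients.
\end{proof}

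\subsection{Proof of Lem.~\ref{lem:patterns}}\label{ap:patterns}
\begin{proof}
For a pattern $E$, let $\hom_n(E)=\sum_\theta\prod_{\alpha\in E}x_{\theta(\alpha)}$, where $\theta$ ranges over the maps from the
variables of $E$ to $[n]$. A proof tree of $Z_j$ is an unfolding together with such a map on its expansion. So $\sem{Z_j}_n$ is
obtained from $\hat z_j$ by replacing each $E$ with $\hom_n(E)$. This proves the ``if'' direction.

Suppose that $\hat z_1-\hat z_2$ has a nonzero term of size $N$. Among these terms, choose a pattern $E$ with the largest number $n$
of variables. A bijection from its variables to $[n]$ gives a monomial of degree $N$ that mentions every element of $[n]$. Suppose
this monomial occurs in $\hom_n(E')$ for a term $E'$ of the difference. Then $E'$ has size $N$, and the corresponding map is onto
$[n]$. By maximality it is a bijection, so $E'=E$ up to renaming. The monomial therefore has a nonzero coefficient in
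$\sem{Z_1}_n-\sem{Z_2}_n$.
\end{proof}

\subsection{Proof of Lem.~\ref{lem:normal}}\label{ap:normal}
\begin{proof}
We apply four steps. Each induces a bijection on the unfoldings of the existing predicates that preserves expansions.
\begin{enumerate}
\item Split the non-nullary atoms of each original body into connected components. Replace each component $\gamma$ that does not
contain a head variable by a fresh nullary predicate, whose only rule has body $\gamma$. No cycle of unit rules arises, because a
unit rule with a unary head has a unary body.
\item Remove the unit rules between unary predicates by expanding their bodies repeatedly, in all possible ways. This terminates by
properness.
\item Call a rule $P(v)\leftarrow Q(v),\zeta$ with $Q$ derived a \emph{chain rule}. Its list $\zeta$ is now nonempty. Add a nullary
predicate $W_{P,Q}$ for each pair of unary derived predicates. For each chain rule as above, add $W_{P,Q}\leftarrow\zeta$, and add
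$W_{P,R}\leftarrow\zeta,W_{Q,R}$ for every $R$. Then $W_{P,Q}$ enumerates the nonempty sequences of chain rules from $P$ to $Q$.
Delete the chain rules. For each rule $Q(v)\leftarrow\beta,\zeta'$ that remains after the deletion, and each $P$, add
$P(v)\leftarrow\beta,\zeta',W_{P,Q}$.
\item In each rule with a nullary head whose part $\beta$ is a single derived atom, expand that atom once in all possible ways.
Finally, remove the unit rules between nullary predicates by expansion. They form no cycle, since no $W_{P,Q}$ is the whole body of a
rule.
\end{enumerate}
The resulting program is normal.
\end{proof}

\end{document}
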